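\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
{\theoremstyle{remark}\newtheorem{rem}{Remark}[section]}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\wh}{\widehat}
\newcommand{\mc}{\mathcal}
\newcommand{\iq}{\int_{-q}^{q}}
\newcommand{\pv}{\mathrm{p.v.}\!}
\newcommand{\fd}{\mathfrak{d}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the asymptotics of particle-hole\\[4pt]
form factors in the massless XXZ chain}

\vspace{14pt}
Claude. Autonomous unpublished manuscript

\vspace{24pt}
{\bf Abstract}

\vspace{10pt}
\parbox{12.5cm}{\small We give a short proof of the formulas of Kitanine,
Kozlowski, Maillet, Slavnov and Terras for the large-size behavior of the
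particle-hole form factors of the massless XXZ chain, with their exponents,
amplitudes and remainders. Once its zeros and poles are divided out, the ratio
of the Baxter functions of the two states is holomorphic around the Fermi zone.
The maximum principle then gives its asymptotics on the zone from ordinary
Riemann sums on a surrounding contour. This one estimate evaluates the large
Cauchy determinant and the contribution of each particle and hole, and no
singular double sum has to be analyzed. The operators $\sigma^z$ and
$\sigma^\pm$ are treated together.}
\end{center}

\section{Introduction}

This article is concerned with the main theorem of \cite{KKMST11}, which
describes how the form factors of the XXZ chain scale with its length $M$. That
theorem is the starting point of the form factor approach to the long-distance
behavior of correlation functions \cite{KKMST11b}. Our purpose is to prove it
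in a simpler way.

We consider the periodic chain of even length with Hamiltonian
\begin{equation}
H=\sum_{k=1}^M\bigl(\sigma^x_k\sigma^x_{k+1}+\sigma^y_k\sigma^y_{k+1}
+\Delta(\sigma^z_k\sigma^z_{k+1}-1)\bigr)-\frac h2\sum_{k=1}^M\sigma^z_k ,
\end{equation}
where $\Delta=\cos\zeta$, $0<\zeta<\pi$, and the field $h>0$ is below
saturation. Its form factors are the matrix elements
$\mc F^{(a)}_{\psi\psi'}(m)=\langle\psi|\sigma^a_m|\psi'\rangle/
(\|\psi\|\,\|\psi'\|)$ between eigenstates. According to \cite{KKMST11}, the
squared modulus of a form factor between the ground state $\psi_g$ and a
particle-hole state $\psi'$ behaves as $M^{-\theta}\mc S\mc D$. The smooth part
$\mc S$ is a function of the rapidities of the particles and holes. The
discrete part $\mc D$ also retains their integer labels when they approach the
Fermi boundaries.

The difficulty lies in a large Cauchy determinant built on two sets of Bethe
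roots that are only $O(1/M)$ apart. It was first studied in \cite{Sla90} for
the Bose gas. In \cite{KKMST09c} it was split into several double products,
whose limits were computed separately. The proof in \cite{KKMST11} imports that
result, adds summation lemmas for the singular products attached to particles
and holes, and handles $\sigma^\pm$ by a further computation. Related product
estimates appear in \cite{GIZ21}. A rigorous and much longer analysis, based on
the asymptotics of integral transforms, was given in \cite{Koz17}; it also
covers bound states, which we do not consider.

Our proof uses the fact that the Cauchy factor is exactly a \emph{single}
product $\prod_j\beta(\mu_j)/\beta(\la_j)$ over the two sets of roots. The
function $\beta$ consists of explicit gamma and sine factors and of a function
that is holomorphic around the Fermi zone. The limit of the latter can be
computed at a distance from the roots, where nothing is singular
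(Lemma~\ref{key}). The same function gives the factor attached to a particle, to
a hole, or to the extra root in the $\sigma^\pm$ case. We also obtain both
finite-size determinant representations from one change of basis.

Several ingredients come from earlier work. Single products of this kind,
written with the ratio of transfer matrix eigenvalues, occur in \cite{DGK13}.
At zero field, they are evaluated in \cite{KK19} with the help of the ratio of
Baxter polynomials off the real axis. Our change of basis is a version of the
extraction of a Cauchy matrix from the scalar product
\cite{Sla90,IKMT99,KKMST09b}. Regularization by a complex parameter is used in
\cite{Koz11,Koz17}. The final formulas are those of \cite{KKMST11}.

The results on the chain that we use without proof are the basic finite-size
formulas of the algebraic Bethe Ansatz, stated in section~\ref{SP}, and the
positivity of the density and condensation of the roots, stated in
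section~\ref{States}. No asymptotic result on form factors or Cauchy
determinants is used.

The plan is the following. Section~\ref{States} describes the states and
section~\ref{Results} states the theorem. Section~\ref{SP} reduces the form
factors to scalar products, whose limit is taken in section~\ref{Limit}. Two
elementary products are evaluated in appendix~\ref{AppA}, and the change of
basis is carried out in appendix~\ref{AppB}.

\section{The states of the model}\label{States}

\subsection{The ground state}

Put $\eta=i\zeta$ and introduce the odd functions
\begin{equation}
p_0(\la)=i\log\frac{\sinh(\eta/2+\la)}{\sinh(\eta/2-\la)},\qquad
\vartheta(\la)=i\log\frac{\sinh(\eta+\la)}{\sinh(\eta-\la)} .
\end{equation}
The kernel $K=\vartheta'=\sin2\zeta/(\sinh^2\la+\sin^2\zeta)$ has constant
sign, and
\begin{equation}\label{normK}
\frac1{2\pi}\int_{\mathbb R}|K(\la)|\,d\la=|1-2\zeta/\pi|<1 .
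\end{equation}
The density $\rho$, the dressed charge $Z$ and the dressed phase
$\phi(\cdot,\nu)$ are the solutions $f$ of
\begin{equation}\label{inteq}
f(\la)+\frac1{2\pi}\iq K(\la-\mu)f(\mu)\,d\mu
=\frac{p_0'(\la)}{2\pi},\qquad 1,\qquad \frac{\vartheta(\la-\nu)}{2\pi},
\end{equation}
respectively. They are holomorphic near $\mathbb R$. Writing $\mathsf K$ for
the integral operator in \eqref{inteq}, we have
$Z=\sum_{k\ge0}\mathsf K^{2k}(1-\mathsf K1)>0$ on $[-q,q]$. For each
$D\in(0,1/2)$ there is a unique finite $q$ with $\iq\rho=D$, and $\rho>0$ on
$\mathbb R$ \cite{YY66,Koz18}. We set
\begin{equation}\label{xi}
\xi(w)=\int_{-q}^w\rho(\la)\,d\la
=\frac D2+\frac{p_0(w)}{2\pi}-\frac1{2\pi}\iq\vartheta(w-\la)\rho(\la)\,d\la .
\end{equation}

The ground state has $N$ spins down, and $N/M$ tends to some $D\in(0,1/2)$. We
suppose that $N=DM+O(1)$. All our constants are locally uniform in $D$, so this
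can be arranged by taking $D=N/M$. The ground state roots
$\la_1,\dots,\la_N$ are real and satisfy \cite{YY66}
\begin{equation}\label{X}
X(\la_j)=j,\qquad
X(w)=\frac{Mp_0(w)}{2\pi}-\frac1{2\pi}\sum_{k=1}^N\vartheta(w-\la_k)+\frac{N+1}2 .
\end{equation}

\subsection{The excited states}

Let $s=0$ for the operator $\sigma^z$ and $s=1$ for $\sigma^\pm$. Fix $n$, with
$n\ge1$ if $s=0$. Remove $n$ distinct integers $h_k$ from $\{1,\dots,N+s\}$,
add $n$ distinct integers $p_k$ lying outside this range, and call the resulting
set $L$. The Bethe equations with twist $\kappa=e^{2\pi i\alpha}$ are
\begin{equation}\label{Y}
Y(\mu_\ell)=\ell\quad(\ell\in L),\qquad
Y(w)=\frac{Mp_0(w)}{2\pi}-\frac1{2\pi}\sum_{\ell\in L}\vartheta(w-\mu_\ell)
+\frac{N+s+1}2-\alpha .
\end{equation}
The state $\psi'$ corresponds to a real solution at $\alpha=0$. As in
\cite{KKMST11}, we deal with states whose roots condense with density $\rho$:
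for every bounded Lipschitz function $g$, the sum of $g/M$ over the roots tends
to $\iq g\rho$. This property is proved in \cite{Koz18} for the ground state
and for particle-hole states. We need it only to identify the roots with those
constructed in Lemma~\ref{roots}.

Put $z_\ell=\xi^{-1}(\ell/M)$. The \emph{rapidities} $z_{p_k}$, $z_{h_k}$ of the
particles and holes are supposed to stay bounded. We regard them, together with
the point $q$ when $s=1$, as points $z$ carrying charges $\epsilon_z=\pm1$:
\[
\sum_z\epsilon_z\,g(z)=s\,g(q)+\sum_{k=1}^n\bigl[g(z_{p_k})-g(z_{h_k})\bigr].
\]
The shift function and its limit are
\begin{equation}\label{F}
\wh F=X-Y,\qquad F(w)=(\alpha-s/2)Z(w)+\sum_z\epsilon_z\,\phi(w,z).
\end{equation}

Let $\Omega$ be a fixed open rectangle containing $[-q,q]$ and a compact
interval in which the rapidities vary. We take it so thin that
$\mathrm{Re}\,\rho>0$ on $\overline\Omega$ and that all singularities due to
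shifts by $\pm\eta$ or $\pm\eta/2$ stay away. Estimates on holomorphic functions
pass to their derivatives by Cauchy's inequalities, since we may start from a
slightly larger rectangle.

\begin{lemma}\label{roots}
For large $M$, the roots $\mu_\ell$ extend holomorphically to $|\alpha|\le1$
and are real for real $\alpha$. Uniformly on $\overline\Omega$,
\begin{equation}\label{XYF}
X/M=\xi+O(M^{-1}),\qquad Y/M=\xi+O(M^{-1}),\qquad \wh F=F+O(M^{-1}).
\end{equation}
Define $\mu_\ell\in\Omega$ by $Y(\mu_\ell)=\ell$ also when $\ell$ is a hole. If
$g$ is holomorphic and bounded by $\|g\|$ on a fixed neighborhood of $[-q,q]$,
then
\begin{equation}\label{rule}
\sum_{j=1}^N\bigl[g(\mu_j)-g(\la_j)\bigr]=\iq F(\la)g'(\la)\,d\la+O(\|g\|/M).
\end{equation}
\end{lemma}

\begin{proof}
Use the variables $x_\ell=\xi(\mu_\ell)$ in the complex polydisc
$|x_\ell-\ell/M|\le\varepsilon$. There, comparison of Riemann sums with
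\eqref{xi} gives $Y/M=\xi+O(\varepsilon+M^{-1})$. The map
$x_\ell\mapsto x_\ell-(Y(\mu_\ell)-\ell)/M$ has Jacobian matrix
\[
\delta_{\ell k}\Bigl(1-\frac{Y'(\mu_\ell)}{M\rho(\mu_\ell)}\Bigr)
-\frac{K(\mu_\ell-\mu_k)}{2\pi M\rho(\mu_k)},
\]
whose absolute row sums are at most $|1-2\zeta/\pi|+O(\varepsilon+M^{-1})$. For
small fixed $\varepsilon$ the map is therefore a contraction, and it moves the
center by $O(M^{-1})$. It has a unique fixed point, which lies within
$O(M^{-1})$ of the center, is holomorphic in $\alpha$, and is real for real
$\alpha$. For a condensing real solution, $Y/M\to\xi$ uniformly on $\mathbb R$,
so this solution lies in the polydisc and is the fixed point. The same applies
to \eqref{X}. This proves the first two estimates.

The functions $\xi$, $X$, $Y$ are injective on $\overline\Omega$, because their
derivatives have positive real part on this convex set. The points $\mu_{h_k}$
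exist by Rouch\'e's theorem. Since $\wh F=O(1)$ and
$X(\mu_j)-X(\la_j)=\wh F(\mu_j)$, we have
\begin{equation}\label{shift}
\mu_j-\la_j=\frac{\wh F(\la_j)}{M\rho(\la_j)}+O(M^{-2}).
\end{equation}
This gives \eqref{rule} with $\wh F$ in place of $F$. Applying it to
$g=\vartheta(w-\cdot)$ in $X-Y$, we find
\[
(\wh F+\mathsf K\wh F)(w)=\alpha-\frac s2
+\frac1{2\pi}\sum_z\epsilon_z\vartheta(w-z)+O(M^{-1}),
\]
and \eqref{normK} yields $\wh F=F+O(M^{-1})$.
\end{proof}

\section{The main results}\label{Results}

We consider the two situations of \cite{KKMST11}.

\smallskip\noindent
(a) The rapidities stay in a compact subset of $\mathbb R\setminus\{\pm q\}$.
We put $\delta=M^{-1}\log M$.

\smallskip\noindent
(b) All rapidities tend to $\pm q$. There are $n_p^\pm$ particles and $n_h^\pm$
holes near $\pm q$, and $r=n_p^+-n_h^+=n_h^--n_p^-$. Their labels are written as
\begin{equation}\label{labels}
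p=N+s+p^+,\quad h=N+s+1-h^+,\qquad p=1-p^-,\quad h=h^- .
\end{equation}
The largest of the positive integers $p^\pm,h^\pm$ is $k_*=o(M)$, and we put
$\delta=(k_*/M)\log(M/k_*)$. In this case all quantities below are evaluated
with the rapidities set equal to $\pm q$.

\smallskip
The momentum of the excitation is $\mc P=\frac{2\pi}M\sum_k(p_k-h_k)$. The
other quantities in the theorem are defined in the next two subsections.

\begin{thm}[\cite{KKMST11}]\label{main}
The product $\mc A\,e^C\mc D$ extends holomorphically to $|\alpha|<1$. In cases
{\rm(a)} and {\rm(b)}, uniformly in $m,m'$ and in the labels,
\begin{align}
\mc F^{(z)}_{\psi_g\psi'}(m')\,\mc F^{(z)}_{\psi'\psi_g}(m)
&=e^{i\mc P(m-m')}\,\frac{2\sin^2(\mc P/2)}{\pi^2}\;\varpi
\Bigl[M^{-\theta}\,\partial_\alpha^2\bigl(\mc A\,e^C\mc D\bigr)
+O(\delta\mc N)\Bigr],\label{mainz}\\
\mc F^{(+)}_{\psi_g\psi'}(m')\,\mc F^{(-)}_{\psi'\psi_g}(m)
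&=(-1)^{m-m'}e^{i\mc P(m-m')}\;\varpi
\Bigl[M^{-\theta}\mc A\,e^C\mc D+O(\delta\mc N)\Bigr],\label{mainp}
\end{align}
where $s=0$ in \eqref{mainz}, $s=1$ in \eqref{mainp}, and the right-hand sides
are taken at $\alpha=0$. In case {\rm(a)}, and in case {\rm(b)} with $k_*$
bounded, the factor $\varpi$ may be omitted and $\delta=O(M^{-1}\log M)$.
\end{thm}

Here $\mc N$ is the natural size of the leading term in the bracket. The
remainder is thus a relative $O(\delta)$ whenever the ratio of that term to
$\mc N$ stays away from zero.

\subsection{Smooth parts}

Let $F_\pm=F(\pm q)$ and
\begin{equation}\label{V}
\mathbf F(w)=\frac1{2\pi i}\iq F(\la)\coth(\la-w)\,d\la,\qquad
V(w)=e^{2\pi i\mathbf F(w)}\prod_z\sinh^{\epsilon_z}(w-z).
\end{equation}
Then
\begin{multline}\label{C}
C=-\iq\!\iq\frac{F(\la)F(\mu)\,d\la\,d\mu}{\sinh^2(\la-\mu-\eta)}
-2\pi i\sum_z\epsilon_z\bigl[\mathbf F(z+\eta)+\mathbf F(z-\eta)\bigr]\\
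-\sum_{z,z'}\epsilon_z\epsilon_{z'}\log|\sinh(z-z'+\eta)|+s\log\sin\zeta ,
\end{multline}
\begin{equation}\label{A}
\mc A=\left|c_s\,\frac{\det_{\Gamma_q}\bigl[I+\frac1{2\pi i}U\bigr]}
{\det[I+\mathsf K]}\right|^2,\qquad
U(w,w')=\frac{V(w)}{V(w+\eta)}\,\frac{k_s(w,w')}{1-e^{2\pi iF(w)}} .
\end{equation}
With $K_\kappa(w)=\coth(w+\eta)-\kappa\coth(w-\eta)$, the constants and kernels
are
\begin{gather}
c_0=\frac{\sin\pi\alpha}{V(-q+\eta)\sin\pi F(-q)},\qquad
c_1=\frac{\sqrt{\sin\zeta/2\pi}}{V(\eta/2)},\\
k_0(w,w')=K_\kappa(-q-w')-K_\kappa(w-w'),\\
k_1(w,w')=\frac{\sinh(w'+3\eta/2)}{\sinh(w'-\eta/2)\sinh(w-w'-\eta)}
-\frac{\kappa\,\sinh(w'-3\eta/2)}{\sinh(w'+\eta/2)\sinh(w-w'+\eta)} .
\end{gather}
For complex $\alpha$, the symbol $|u|^2$ in \eqref{A} means
$u(\alpha)\overline{u(\bar\alpha)}$. Expanding the sums over $z$ gives the
coefficients $C_n^{(z/+)}$ and $\mc A_n^{(z/+)}$ of \cite{KKMST11}, except for
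a factor $\kappa^{-1}$ in $\mc A_n^{(+)}$ that equals $1$ at $\alpha=0$.

The contour $\Gamma_q$ is a tight counterclockwise loop around $[-q,q]$ that
excludes the zeros of $\sin\pi F$. If such a zero lies inside the segment, the
two boundary values of $V$ agree there, because their ratio is $e^{2\pi iF}$.
Excluding the zero then means subtracting from the loop integral $2\pi i$ times
the residue computed with this common value.

We call $\alpha$ \emph{regular} if $\sin\pi F$ has only simple zeros on
$[-q,q]$ and vanishes neither at $\pm q$ nor at a hole rapidity. Near a regular
$\alpha$, the quantities \eqref{C} and \eqref{A} are well defined and smooth in
the rapidities. All but finitely many $\alpha$ in the unit disc are regular.
Indeed, $F(w)=m\in\mathbb Z$ means that
$\alpha=(m-F|_{\alpha=0}(w))/Z(w)$. The right-hand side is real analytic on
$[-q,q]$, so it has finitely many critical values, and only finitely many $m$
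occur.

\subsection{Discrete parts and exponents}

Put $\gamma_+=F_++s$, $\gamma_-=-F_-$, and
\begin{gather}
I_\pm=\iq\frac{F_\pm-F(\la)}{\tanh(q\mp\la)}\,d\la,\\
C_1[F]=\iq\!\iq\frac{F'(\la)F(\mu)-F(\la)F'(\mu)}{2\tanh(\la-\mu)}\,d\la\,d\mu
+F_+I_++F_-I_- .
\end{gather}
For $r\in\mathbb Z$ let $\theta_r=(\gamma_++r)^2+(\gamma_--r)^2$ and, with $G$
the Barnes function,
\begin{equation}\label{Dr}
\mc D_r=\frac{G^2(1+\gamma_+)\,G^2(1+\gamma_-)\,(2\pi)^{F_--F_+}\sinh^s(2q)}
{[\rho(q)\sinh2q]^{\theta_r}}\;e^{C_1[F+r]+2sI_+}.
\end{equation}

\subsubsection{Away from the Fermi boundaries}

In case (a) we have $\theta=2n+\theta_0$ and
\begin{multline}\label{Da}
\mc D=\mc D_0\Bigl[\det_n\frac1{\sinh(z_{p_j}-z_{h_k})}\Bigr]^2
\prod_{k=1}^n\frac{\sin^2\pi F(z_{h_k})}{\pi^2\rho(z_{p_k})\rho(z_{h_k})}
\Bigl[\frac{\sinh(z_{p_k}-q)}{\sinh(z_{h_k}-q)}\Bigr]^{2s}\\
\times\prod_{k=1}^n\exp\Bigl\{2\,\pv\iq F(\la)
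\bigl[\coth(\la-z_{p_k})-\coth(\la-z_{h_k})\bigr]d\la\Bigr\}.
\end{multline}
The scale $\mc N$ is $M^{-\theta}$ times the squared determinant in \eqref{Da},
and $\varpi=1$.

\subsubsection{On the Fermi boundaries}

In case (b) we have $\theta=\theta_r$ and
\begin{equation}\label{Db}
\mc D=\mc D_r\prod_\pm\Bigl(\frac{\sin\pi F_\pm}\pi\Bigr)^{2n_h^\pm}
R(\{p^\pm\},\{h^\pm\}|\gamma_\pm),
\end{equation}
\begin{equation}\label{R}
R(\{p\},\{h\}|\gamma)=
\frac{\prod_{j<k}(p_j-p_k)^2\prod_{j<k}(h_j-h_k)^2}{\prod_{j,k}(p_j+h_k-1)^2}
\prod_j\frac{\Gamma^2(p_j+\gamma)}{\Gamma^2(p_j)}
\prod_k\frac{\Gamma^2(h_k-\gamma)}{\Gamma^2(h_k)} .
\end{equation}
The scale $\mc N$ is $M^{-\theta}\prod_\pm R$ with every ratio
$\Gamma(k+x)/\Gamma(k)$ replaced by $k^x$. Let $\mc N'$ be the same expression
with $F$ computed from the true rapidities $z_{p_k},z_{h_k}$. Then
$\varpi=\mc N'/\mc N=\exp O(k_*M^{-1}\log M)$.

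\begin{rem}
Equation \eqref{inteq} gives $Z=1+\phi(\cdot,q)-\phi(\cdot,-q)$, so that
$F+r=(\alpha+r-s/2)Z+s\phi(\cdot,q)$ in case (b). Together with
$\phi(q,-q)=-\phi(-q,q)$ and the identity $1+\phi(q,q)-\phi(-q,q)=1/Z(q)$ of
\cite{KS98}, this puts the exponent at $\alpha=0$ in the familiar form
$\theta=2r^2Z^2(q)+s/(2Z^2(q))$.
\end{rem}

\begin{rem}
In \cite{KKMST11} the remainder is written as $O(M^{-1}\log M)$ with no
reference to $k_*$. Some dependence on $k_*$ is unavoidable. Take $\Delta=0$,
$s=0$, one particle and one hole near $q$, and $k=p^++h^+-1$. The squared form
factor of free fermions is exactly $4/M^2$, whereas the leading term of
\eqref{mainz} has modulus $4\sin^2(\pi k/M)/(\pi k)^2$. For $k\sim M^{3/4}$ the
relative error is of order $M^{-1/2}$.
\end{rem}

\section{Form factors and scalar products}\label{SP}

Let $\mathsf A,\mathsf B,\mathsf C,\mathsf D$ be the entries of the monodromy
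matrix. The eigenvalues of $\mathsf A$ and $\mathsf D$ on the state $|0\rangle$
with all spins up are $a(w)=\sinh^M(w-\eta/2)$ and $d(w)=\sinh^M(w+\eta/2)$.
Put
\[
Q_\la(w)=\prod_{j=1}^N\sinh(w-\la_j),\qquad
Q_\mu(w)=\prod_{\ell\in L}\sinh(w-\mu_\ell),\qquad \wh V=Q_\mu/Q_\la ,
\]
and $v(\nu)=\prod_{j<k}\sinh(\nu_j-\nu_k)$ for any family $\nu$. The vector
$\psi_\kappa=\prod_\ell\mathsf B(\mu_\ell)|0\rangle$ and its dual
$\langle0|\prod_\ell\mathsf C(\mu_\ell)$ are eigenvectors of
$\mathsf A+\kappa\mathsf D$ with eigenvalue
\begin{equation}\label{tau}
\tau_\kappa(w)=\bigl[a(w)Q_\mu(w+\eta)+\kappa\,d(w)Q_\mu(w-\eta)\bigr]/Q_\mu(w).
\end{equation}
For real $\alpha$ they are adjoint up to a sign. We write $\tau$ for the
eigenvalue of $\mathsf T=\mathsf A+\mathsf D$ on $\psi_g$.

We use three standard formulas. The first is the solution of the inverse problem
\cite{KMT99}: with all operators taken at $w=-\eta/2$,
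\begin{equation}\label{inverse}
\sigma^z_m=\mathsf T^{m-1}(\mathsf A-\mathsf D)\mathsf T^{-m},\qquad
\sigma^-_m=\mathsf T^{m-1}\,\mathsf B\,\mathsf T^{-m}.
\end{equation}
The second is the scalar product formula \cite{Sla89,KMT99}. For generic
$\nu_1,\dots,\nu_{N+s}$ and $t(x)=\coth x-\coth(x-\eta)$, it reads
\begin{multline}\label{slavnov}
\langle\psi_\kappa|\prod_j\mathsf B(\nu_j)|0\rangle
=\pm\frac{\prod_\ell d(\mu_\ell)}{v(\mu)v(\nu)}\,
\det_{j,\ell}\bigl[a(\nu_j)Q_\mu(\nu_j+\eta)\,t(\mu_\ell-\nu_j)\\
-\kappa\,d(\nu_j)Q_\mu(\nu_j-\eta)\,t(\nu_j-\mu_\ell)\bigr].
\end{multline}
The third is the norm formula \cite{GMW81,Kor82}. For real $\alpha$,
\begin{equation}\label{gaudin}
\|\psi_\kappa\|^2=\frac{\Theta_\mu}{v(\mu)^2}\prod_{\ell\in L}
2\pi Y'(\mu_\ell)\,\bigl|d(\mu_\ell)^2Q_\mu(\mu_\ell+\eta)\bigr|,\qquad
\Theta_\mu=\det\Bigl[\delta_{\ell k}+\frac{K(\mu_\ell-\mu_k)}{2\pi Y'(\mu_k)}\Bigr],
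\end{equation}
and likewise for $\psi_g$, with $X$ and $\Theta_\la$.

Define
\begin{equation}\label{S}
S(\alpha)=\frac{|\langle\psi_\kappa|\mathsf B(-\eta/2)^s|\psi_g\rangle|^2}
{|a(-\eta/2)|^{2s}\,\|\psi_\kappa\|^2\,\|\psi_g\|^2}.
\end{equation}
For $s=0$ we have $\langle\psi'|\psi_g\rangle=0$, because the two states have
different eigenvalues.\footnote{Otherwise, by \eqref{tau}, the function
$Q_\mu(w+\eta)Q_\la(w)-Q_\la(w+\eta)Q_\mu(w)$, of degree $2N<M$, would be
divisible by $d$ and hence zero. Then $\wh V$ would be $\eta$-periodic. Since its
zeros are real modulo $i\pi$, the two sets of roots would coincide.} Summing the
Bethe equations shows that $\tau_\kappa/\tau=(-1)^se^{i\mc P}$ at $w=-\eta/2$,
$\alpha=0$. Moreover,
$(\kappa-1)\langle\psi_\kappa|\mathsf D|\psi_g\rangle
=(\tau_\kappa-\tau)\langle\psi_\kappa|\psi_g\rangle$. Hence \eqref{inverse}
gives
\begin{equation}\label{ffS}
\begin{aligned}
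\mc F^{(z)}_{\psi_g\psi'}(m')\,\mc F^{(z)}_{\psi'\psi_g}(m)
&=e^{i\mc P(m-m')}\,\frac{2\sin^2(\mc P/2)}{\pi^2}\,S''(0)&&(s=0),\\
\mc F^{(+)}_{\psi_g\psi'}(m')\,\mc F^{(-)}_{\psi'\psi_g}(m)
&=(-1)^{m-m'}e^{i\mc P(m-m')}\,S(0)&&(s=1).
\end{aligned}
\end{equation}

For given $M$ we leave aside the values of $\alpha$ at which $\wh F$ is an
integer at $-q$, at some $\la_j$, or at some $\mu_j$ with $1\le j\le N+s$. These
values are isolated, since $\partial_\alpha F=Z>0$. Uniform estimates on $S$
extend to them by continuity.

\begin{prop}\label{finite}
One has $S=\wh{\mc A}\,e^{\wh C}\wh D$, where
\begin{gather}
\wh{\mc A}=\frac{|\wh c_s\,\fd|^2}{\Theta_\la\Theta_\mu},\qquad
\fd=\det_N\bigl[\delta_{jl}+\Res_{w=\la_j}\wh U(w,\la_l)\bigr],\\
e^{\wh C}=\sin^s\zeta\;\frac{\prod_{j=1}^N|\wh V(\la_j+\eta)|}
{\prod_{\ell\in L}|\wh V(\mu_\ell+\eta)|},\\
\wh D=\frac{v(\mu)^2\,v(\la)^2}{\prod_{j=1}^NQ_\mu(\la_j)^2}\,
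\prod_{j=1}^N\frac{\sin^2\pi\wh F(\la_j)}{\pi^2X'(\la_j)}\,
\prod_{\ell\in L}\frac1{Y'(\mu_\ell)} .\label{Dhat}
\end{gather}
Here $\wh c_s$ and $\wh U$ are obtained from $c_s$ and $U$ by replacing $V,F$
with $\wh V,\wh F$.
\end{prop}

This representation is due to \cite{KKMST09b,KKMST11}; a proof is given in
appendix~\ref{AppB}. We continue both sides to complex $\alpha$, reading $|u|^2$
as $u(\alpha)\overline{u(\bar\alpha)}$.

\section{Thermodynamic limit of the scalar products}\label{Limit}

Fix a configuration of rapidities, all equal to $\pm q$ in case (b), and a value
of $\alpha$ that is regular for it. The estimates of the next three subsections
are uniform in a neighborhood of these data. Until subsection~\ref{End}, the
function $F$ is computed from the true rapidities.

\subsection{The ratio of the Baxter functions}

For $t=0$ or $t=s$, consider the ratio without particles and holes,
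\[
V_t(w)=\frac{\prod_{j=1}^{N+t}\sinh(w-\mu_j)}{\prod_{j=1}^N\sinh(w-\la_j)} .
\]

\begin{lemma}\label{key}
Uniformly on $\Omega$,
\begin{equation}\label{E}
V_t=E_t\,\frac{\prod_{j=1}^{N+t}(Y-j)}{\prod_{j=1}^N(X-j)},\qquad
E_t(w)=\Bigl[\frac{\sinh(w-q)}{M(\xi(w)-D)}\Bigr]^t e^{J(w)}\bigl(1+O(M^{-1})\bigr),
\end{equation}
where $E_t$ is holomorphic and
\begin{equation}\label{J}
J(w)=\iq\Bigl[F(\la)\coth(\la-w)-\frac{F(w)\rho(\la)}{\xi(\la)-\xi(w)}\Bigr]d\la .
\end{equation}
\end{lemma}

\begin{proof}
Since $X$ and $Y$ are injective, all zeros and poles cancel in $E_t$. The poles
of the integrand in \eqref{J} cancel too. Thus $E_t$ and its claimed asymptotic
form are holomorphic and have no zeros. By the maximum principle it is enough to
estimate their ratio on $\partial\Omega$. There, \eqref{rule} gives
$\log V_0=2\pi i\mathbf F+O(M^{-1})$, and $|X-j|$ is of order $M$, so that
\[
\sum_{j=1}^N\log\frac{X(w)-j}{Y(w)-j}=\sum_{j=1}^N\frac{\wh F(w)}{X(w)-j}+O(M^{-1})
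=\iq\frac{F(w)\rho(\la)\,d\la}{\xi(w)-\xi(\la)}+O(M^{-1}).
\]
For $t=1$, the additional factor $\sinh(w-\mu_{N+1})/(Y(w)-N-1)$ gives the
bracket in \eqref{E}.
\end{proof}

Put $\Lambda=M\rho(q)\sinh2q$. Direct integration in \eqref{J} gives
\begin{gather}
J(w)=\pv\iq F(\la)\coth(\la-w)\,d\la+F(w)\log\frac{\xi(w)}{D-\xi(w)},
\qquad -q<w<q,\label{Jin}\\
J(\pm q)=\pm\bigl(I_\pm+F_\pm\log(MD/\Lambda)\bigr).\label{Jq}
\end{gather}

\subsection{Thermodynamic limit of the smooth part}

\begin{prop}\label{smooth}
One has $\wh C=C+O(M^{-1})$ and $\wh{\mc A}=\mc A+O(M^{-1})$.
\end{prop}

\begin{proof}
By \eqref{rule}, for $g$ bounded and holomorphic on $\Omega$,
\[
\sum_{\ell\in L}g(\mu_\ell)-\sum_{j=1}^Ng(\la_j)
=\iq Fg'+\sum_z\epsilon_zg(z)+O(\|g\|/M).
\]
Applying this in both variables to
$-\frac12\log[\sinh(w-w'+\eta)\sinh(w-w'-\eta)]$ gives \eqref{C}. Equation
\eqref{rule} also shows that $\wh V=V+O(M^{-1})$ on compact sets disjoint from
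$[-q,q]+i\pi\mathbb Z$. In particular $\wh c_s=c_s+O(M^{-1})$.

Each determinant in $\wh{\mc A}$ and $\mc A$ is a Fredholm series
$\sum_m\frac1{m!}\mc L^{\otimes m}[\det_m k(w_a,w_b)]$. Here $k$ is a bounded
holomorphic kernel on $\Omega^2$, and $\mc L$ is a sum or an integral, viewed as
a functional on bounded holomorphic functions. By Hadamard's inequality, the
series is Lipschitz in $(\mc L,k)$ on bounded sets. For $\Theta_\mu$ the
functional is $\sum_\ell g(\mu_\ell)/Y'(\mu_\ell)=\iq g+O(\|g\|/M)$, and
similarly for $\Theta_\la$. Hence, for all $|\alpha|\le1$,
\begin{equation}\label{Theta}
\Theta_\la,\ \Theta_\mu=\det[I+\mathsf K]+O(M^{-1}),
\end{equation}
and the limit is nonzero by \eqref{normK}.

For $\fd$ the kernel is $k_s(w,w')/\wh V(w+\eta)$. The functional is the sum of
the residues of $g\wh V/(1-e^{2\pi i\wh F})$ at the $\la_j$. This is the integral
over a fixed tight loop around $[-q,q]$, divided by $2\pi i$, minus the residues
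at the enclosed zeros of $\sin\pi\wh F$. On the loop the integrand converges
with error $O(\|g\|/M)$. An enclosed zero $\wh w$ lies within $O(M^{-1})$ of a
simple zero $w_0$ of $\sin\pi F$, away from $\pm q$ and the holes. At $\wh w$
the difference $X-Y$ is an integer $m$, so the product in \eqref{E} telescopes:
\[
V_0(\wh w)=e^{J(w_0)}\Bigl(\frac{\xi(w_0)-D}{\xi(w_0)}\Bigr)^m+O(M^{-1})
=e^{2\pi i\mathbf F(w_0)}+O(M^{-1}).
\]
Thus $\wh V(\wh w)=V(w_0)+O(M^{-1})$, and the residues converge at the same
rate.
\end{proof}

\subsection{Thermodynamic limit of the discrete part}

Introduce
\begin{equation}\label{beta}
\beta_t=E_t\;\frac\pi{\sin\pi\wh F}\;
\frac{\Gamma(Y)\,\Gamma(N+t+1-Y)}{\Gamma(X)\,\Gamma(N+1-X)} .
\end{equation}
By Euler's reflection formula, the identity in \eqref{E} becomes
\[
V_t=(-1)^t\beta_t\,\frac{\sin\pi\wh F}\pi\,\frac{\sin\pi Y}{\sin\pi X}.
\]
Since $X(\mu_j)=j+\wh F(\mu_j)$ and $Y(\la_j)=j-\wh F(\la_j)$, it follows that
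\begin{equation}\label{res}
V_t'(\mu_j)=(-1)^t\beta_t(\mu_j)Y'(\mu_j),\qquad
\Res_{\la_j}V_0=-\beta_0(\la_j)\,\frac{\sin^2\pi\wh F(\la_j)}{\pi^2X'(\la_j)} .
\end{equation}

Let $\wh D_t$ be the expression \eqref{Dhat} with $L$ replaced by
$\{1,\dots,N+t\}$, the function $Y$ being unchanged. For $t=0$ the first
fraction in \eqref{Dhat} equals $(-1)^N\prod_jV_0'(\mu_j)/\Res_{\la_j}V_0$.
Adding the root $\mu_{N+1}$ multiplies it by $V_1'(\mu_{N+1})^2$. Therefore
\begin{equation}\label{single}
\wh D_0=\prod_{j=1}^N\frac{\beta_0(\mu_j)}{\beta_0(\la_j)},\qquad
\wh D_1=\wh D_0\,Y'(\mu_{N+1})\,\beta_1(\mu_{N+1})^2 .
\end{equation}
In the same way, each particle contributes $V_s(\mu_p)^2/Y'(\mu_p)$ and each hole
contributes $Y'(\mu_h)/V_s'(\mu_h)^2$. Their mutual factors form a Cauchy
determinant of size $n$, so that
\begin{equation}\label{ph}
\wh D=\wh D_s\,\Bigl[\det_n\frac1{\sinh(\mu_{p_j}-\mu_{h_k})}\Bigr]^2
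\prod_{k=1}^n\frac{V_s(\mu_{p_k})^2}
{Y'(\mu_{p_k})\,Y'(\mu_{h_k})\,\beta_s(\mu_{h_k})^2}.
\end{equation}
These identities are exact, and it remains to insert Lemma~\ref{key}.

\begin{prop}\label{discrete}
In both cases $\wh D=M^{-\theta}\mc D\,(1+O(\delta))$.
\end{prop}

\begin{proof}
\emph{The Fermi sea.} We insert the three factors of \eqref{beta} into
\eqref{single}. By \eqref{E} and \eqref{rule}, the factor $E_0$ contributes the
exponential of $\iq FJ'+O(M^{-1})$. Integrating by parts and using \eqref{Jin}
and \eqref{Jq}, we get
\[
\iq FJ'=C_1[F]+(F_+^2+F_-^2)\log\frac{MD}\Lambda-\iq FF'\log\frac\xi{D-\xi}.
\]
The other two factors give the products of Lemmas~\ref{gam} and~\ref{sine}. The
last integral and the power of $MD$ cancel against Lemma~\ref{gam}, leaving
\begin{equation}\label{D0}
\wh D_0=\Lambda^{-F_+^2-F_-^2}\,G^2(1+F_+)\,G^2(1-F_-)\,(2\pi)^{F_--F_+}\,
e^{C_1[F]}\Bigl(1+O\Bigl(\frac{\log M}M\Bigr)\Bigr).
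\end{equation}

\emph{Roots near the boundaries.} With $f=\wh F(\mu_p)$, the ratio $V_s/E_s$ at
$\mu_p$ equals, up to a sign,
\[
\frac{\Gamma(p)}{\Gamma(p+f)}\,\frac{\Gamma(p^++s+f)}{\Gamma(p^+)}
\qquad\text{or}\qquad
\frac{\Gamma(N+s+p^-)}{\Gamma(N+p^--f)}\,\frac{\Gamma(p^--f)}{\Gamma(p^-)} .
\]
For a hole, the corresponding expression is \eqref{beta}. Apply Stirling's
formula to the two gamma functions with arguments of order $N$, and use
\eqref{Jq}. Up to signs, this gives
\begin{equation}\label{edge}
V_s(\mu_p)\simeq B_\pm\frac{\Gamma(p^\pm+\gamma_\pm)}{\Gamma(p^\pm)},\qquad
\beta_s(\mu_h)\simeq\frac{\pi B_\pm}{\sin\pi F_\pm}\,
\frac{\Gamma(h^\pm)}{\Gamma(h^\pm-\gamma_\pm)},
\end{equation}
where $B_\pm=\sinh^s(2q)\,e^{\pm I_\pm}\Lambda^{-\gamma_\pm}$. For a label
$k=p^\pm$ or $h^\pm$ the relative error is $O((k/M)\log(M/k))$. Indeed,
$f=F_\pm+O(k/M)$, and the logarithmic derivative of the gamma factors with
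respect to $f$ is $O(\log(M/k))$.

For $s=1$ and $h^+=1$, equation \eqref{edge} gives
$\beta_1(\mu_{N+1})^2\simeq B_+^2\Gamma^2(1+F_+)$. By \eqref{single} and
\eqref{D0} we therefore have, for both values of $s$,
\begin{equation}\label{Ds}
\wh D_s=M^{-\theta_0}\mc D_0\bigl(1+O(M^{-1}\log M)\bigr).
\end{equation}

\emph{Case} (a). Equation \eqref{rule} for particles, and Stirling's formula in
\eqref{beta} with \eqref{Jin} for holes, give
\[
V_s(\mu_p)\simeq W(z_p),\qquad
\beta_s(\mu_h)\simeq\frac{\pi\,W(z_h)}{\sin\pi F(z_h)},
\]
up to signs and factors $1+O(M^{-1})$, where
\[
W(z)=\sinh^s(z-q)\exp\Bigl\{\pv\iq F(\la)\coth(\la-z)\,d\la\Bigr\}.
\]
To the same accuracy, $Y'(\mu_\ell)\simeq M\rho(z_\ell)$ and
$\sinh(\mu_\ell-\mu_{\ell'})\simeq\sinh(z_\ell-z_{\ell'})$ by \eqref{XYF}. With
the Cauchy determinant written as a product, \eqref{ph} and \eqref{Ds} give
\eqref{Da}.

\emph{Case} (b). Up to factors $1+O(k_*/M)$, we have
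$Y'(\mu_\ell)\simeq M\rho(q)$, and $M\rho(q)\sinh(\mu_\ell-\mu_{\ell'})$ equals
$\ell-\ell'$ for roots at the same boundary and $\pm\Lambda$ for roots at
opposite boundaries. The determinant and the factors $Y'$ in \eqref{ph} thus
give the rational parts of the two functions $R$, times $\Lambda$ to the power
$2(n_p^+-n_h^+)(n_p^--n_h^-)=-2r^2$. Equation \eqref{edge} supplies the gamma
and sine factors of \eqref{Db}, times
\[
(B_+/B_-)^{2r}=e^{2r(I_++I_-)}\Lambda^{-2r(\gamma_+-\gamma_-)}.
\]
The powers of $\Lambda$ turn $\theta_0$ into $\theta_r$. Finally, an integration
by parts gives
\[
C_1[F+r]-C_1[F]=r\iq F'(\la)\log\frac{\sinh(q+\la)}{\sinh(q-\la)}\,d\la
+r(I_++I_-)=2r(I_++I_-),
\]
so that $M^{-\theta_0}\mc D_0$ becomes $M^{-\theta_r}\mc D_r$.
\end{proof}

\subsection{Removal of the twist}\label{End}

We now prove Theorem~\ref{main}. We return to the convention of
section~\ref{Results} on the rapidities, and put $\mc N'=\mc N$ in case (a).
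Consider
\[
\Psi_M(\alpha)=S/\mc N',\qquad \Psi(\alpha)=M^{-\theta}\mc A\,e^C\mc D/\mc N .
\]
The function $\Psi$ has no explicit dependence on $M$. The function $\Psi_M$ is
holomorphic for $|\alpha|<1$: the scale $\mc N'$ has no zeros, and by
\eqref{Theta} neither has the continuation of the norm \eqref{gaudin}.

Near a regular $\alpha$, the function $\Psi$ is bounded uniformly in the labels,
and Propositions~\ref{finite}, \ref{smooth} and~\ref{discrete} give
\begin{equation}\label{Psi}
\Psi_M=\Psi+O(\delta).
\end{equation}
In case (b) we have used here that moving the rapidities to $\pm q$ changes
$\Psi$ by $O(k_*/M)$. This holds because $k^{-x}\Gamma(k+x)/\Gamma(k)$ is
bounded and Lipschitz in $x$, uniformly in $k\ge1$, on compact sets disjoint
from $\mathbb Z$.

Choose a circle $|\alpha|=\varepsilon<1$ consisting of regular points; all but
finitely many radii will do. By compactness, \eqref{Psi} is uniform on it. Let
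$M\to\infty$ with the rapidities tending to given values in case (a), or with
$p^\pm,h^\pm$ fixed in case (b). By the maximum principle $\Psi_M$ converges
uniformly in the disc, and its limit is a holomorphic extension of $\Psi$.
Cauchy's formula now shows that \eqref{Psi} and its second derivative hold at
$\alpha=0$. In case (a), uniformity follows by covering the compact set of
rapidities with finitely many neighborhoods. With \eqref{ffS}, this proves
\eqref{mainp}.

For $s=0$, orthogonality implies that $S$ vanishes to second order at
$\alpha=0$, and hence so do $\Psi_M$ and $\Psi$. At $\alpha=0$ we therefore have
$S''=\mc N'\Psi_M''$ and
$M^{-\theta}\partial_\alpha^2(\mc A\,e^C\mc D)=\mc N\Psi''$. This proves
\eqref{mainz}. \qed

\section*{Conclusion}

The discrete structure of the particle-hole form factors is carried by the four
gamma functions and the sine in \eqref{beta}. Evaluated at a single root, they
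give the factors of a particle or a hole. Multiplied over the Fermi sea, they
give the Barnes functions and the non-integer power of $M$. The remaining
factor is holomorphic across the Fermi zone and is found from Riemann sums.

The identities \eqref{single} and \eqref{ph} do not depend on where the
particles and holes lie, so they also apply to configurations intermediate
between (a) and (b). The argument requires a bounded Fermi zone, and therefore
does not cover the chain in zero field.

\appendix

\section{Two product formulas}\label{AppA}

Put $a_j=\wh F(\mu_j)$ and $b_j=\wh F(\la_j)$ for $1\le j\le N$. None of the
numbers $a_j$, $b_j$, $F_\pm$ is an integer. We use two classical properties of
the Barnes function \cite{Bar00}:
\begin{gather}
\prod_{j=1}^N\frac{\Gamma(j)^2}{\Gamma(j+c)\Gamma(j-c)}
=G(1+c)\,G(1-c)\,N^{-c^2}\bigl(1+O(N^{-1})\bigr),\label{G1}\\
\exp\int_0^c\pi x\cot\pi x\,dx=(2\pi)^c\,\frac{G(1-c)}{G(1+c)} .\label{G2}
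\end{gather}
The path in \eqref{G2} is irrelevant, since the residues are integers.

\begin{lemma}\label{gam}
With $j'=N+1-j$, and up to a factor $1+O(M^{-1}\log M)$,
\begin{multline*}
\prod_{j=1}^N\frac{\Gamma(j)^2}{\Gamma(j+a_j)\Gamma(j-b_j)}\,
\frac{\Gamma(j')^2}{\Gamma(j'-a_j)\Gamma(j'+b_j)}\\
\simeq\exp\Bigl\{\iq FF'\log\frac\xi{D-\xi}\Bigr\}
\prod_\pm\frac{G(1+F_\pm)\,G(1-F_\pm)}{(MD)^{F_\pm^2}} .
\end{multline*}
\end{lemma}

\begin{proof}
Let $y=F\circ\xi^{-1}$. By \eqref{XYF} and \eqref{shift},
\[
b_j=y(j/M)+O(M^{-1}),\qquad a_j-b_j=M^{-1}(yy')(j/M)+O(M^{-2}).
\]
In particular $b_j-F_-=O(j/M)$. For $x$ on the segments from $F_-$ to $b_j$ and
from $b_j$ to $a_j$, the points $j\pm x$ stay away from the poles of $\Gamma$,
and
\[
(\Gamma'/\Gamma)(j\pm x)=\log j+(\pm x-1/2)/j+O(j^{-2}).
\]
Integrating along these segments, we get
\[
\log\frac{\Gamma(j+a_j)\Gamma(j-b_j)}{\Gamma(j+F_-)\Gamma(j-F_-)}
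=(a_j-b_j)\log j+\frac{b_j^2-F_-^2}j+O\Bigl(\frac1{jM}\Bigr).
\]
Up to $O(M^{-1}\log M)$, the sum over $j$ equals
\[
\int_0^D\Bigl[yy'\log Mx+\frac{y^2-F_-^2}x\Bigr]dx
=(F_+^2-F_-^2)\log MD-\int_0^Dyy'\log Mx\,dx .
\]
By \eqref{G1}, the product of the first fractions in the lemma is therefore
\[
G(1+F_-)\,G(1-F_-)\,(MD)^{-F_+^2}\exp\iq FF'\log M\xi .
\]
The second fractions have the same form, with $y(x)$ replaced by $-y(D-x)$. They
give
\[
G(1+F_+)\,G(1-F_+)\,(MD)^{-F_-^2}\exp\Bigl\{-\iq FF'\log M(D-\xi)\Bigr\}.\qedhere
\]
\end{proof}

\begin{lemma}\label{sine}
Up to a factor $1+O(M^{-1})$,
\[
\prod_{j=1}^N\frac{\sin\pi b_j}{\sin\pi a_j}\simeq
(2\pi)^{F_--F_+}\,\frac{G(1+F_+)\,G(1-F_-)}{G(1-F_+)\,G(1+F_-)} .
\]
\end{lemma}

\begin{proof}
By \eqref{G2}, it suffices to prove that
\begin{equation}\label{mult}
\prod_{j=1}^N\frac{u(a_j)}{u(b_j)}\simeq\exp\int_{F_-}^{F_+}\frac{x\,u'(x)}{u(x)}\,dx
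\end{equation}
for $u(x)=\sin\pi x$. This statement is multiplicative in $u$. On a large disc
containing the values of $\wh F$, the sine is a product of finitely many factors
$x-m$, $m\in\mathbb Z$, and of a function $u$ without zeros. For the latter,
\eqref{mult} is \eqref{rule} with $g=\log u(\wh F)$. For $x-m$, pair $a_j$ with
$b_{j+m}$:
\[
\frac{a_j-m}{b_{j+m}-m}=\frac{X(\mu_j)-X(\la_{j+m})}{Y(\mu_j)-Y(\la_{j+m})}
=1+\frac{F'(\la_j)}{M\rho(\la_j)}+O(M^{-2}).
\]
The pairs contribute $e^{F_+-F_-}$, and the $2|m|$ unpaired factors contribute
$(F_+-m)^m/(F_--m)^m$. The product of these two numbers is the right-hand side
of \eqref{mult}.
\end{proof}

\section{The determinant representation for the scalar products}\label{AppB}

We prove Proposition~\ref{finite}, for real $\alpha$. Exponentiating \eqref{X}
and \eqref{Y} gives
\[
e^{2\pi iX(w)}=-\frac{a(w)Q_\la(w+\eta)}{d(w)Q_\la(w-\eta)},\qquad
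e^{2\pi i\wh F(w)}=\kappa\,\frac{\wh V(w-\eta)}{\wh V(w+\eta)} .
\]
Put $e_j=e^{2\pi i\wh F(\la_j)}$ and $r_j=\Res_{\la_j}\wh V$. Let $\mc E$ be the
space of functions $g=P/Q_\mu$, where $P$ is a linear combination of
$e^{(N+s-2k)w}$, $0\le k\le N+s$. On this space of dimension $N+s+1$, consider
the $N$ linear forms
\[
T_jg=g(\la_j+\eta)-e_j\,g(\la_j-\eta)-(1-e_j)\,g(\la_j),\qquad 1\le j\le N,
\]
together with
\begin{align*}
&T_0g=(\wh Vg)(-q+\eta)-\kappa\,(\wh Vg)(-q-\eta)&&\text{if }s=0,\\
&T_0g=g(\eta/2),\qquad T_{N+1}g=g(\eta/2)-g(-\eta/2)&&\text{if }s=1.
\end{align*}
We compute the determinant of these forms in two bases.

\emph{The first basis} consists of $1$ and the functions $\coth(w-\mu_\ell)$. All
forms except $T_0$ vanish on $1$, and
\[
T_j\coth(\cdot-\mu)=t(\mu-\la_j)+e_j\,t(\la_j-\mu),\qquad
T_{N+1}\coth(\cdot-\mu)=t(\mu+\eta/2).
\]
The determinant is therefore $(T_01)\,\mc M$, where $\mc M$ is the determinant in
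\eqref{slavnov} at $\nu_j=\la_j$, $\nu_{N+1}=-\eta/2$, with row $j$ divided by
$a(\nu_j)Q_\mu(\nu_j+\eta)$. Here $T_01=\wh V(-q+\eta)(1-e^{2\pi i\wh F(-q)})$
for $s=0$, and $T_01=1$ for $s=1$.

\emph{The second basis} consists of functions $g=u/\wh V$, for which
\[
T_jg=\frac{u(\la_j+\eta)-\kappa\,u(\la_j-\eta)}{\wh V(\la_j+\eta)}
-\frac{1-e_j}{r_j}\,\Res_{\la_j}u,\qquad 1\le j\le N.
\]
For $s=0$, take $u=1$ and $u_l=\coth(w-\la_l)$. Subtracting
$T_0/\wh V(\la_j+\eta)$ from $T_j$ clears the column of $u=1$ and leaves the
entries $-k_0(\la_j,\la_l)/\wh V(\la_j+\eta)-\delta_{jl}(1-e_j)/r_j$.

For $s=1$, put $\chi(w)=\sinh(w+\eta/2)\sinh(w-\eta/2)$ and take
\[
u_\pm=\frac{\sinh(w\pm\eta/2)}{\sinh\eta},\qquad
u_l=\frac{\chi(w)}{\chi(\la_l)\sinh(w-\la_l)} .
\]
The $u_l$ vanish at $\pm\eta/2$, so the matrix is block triangular. Moreover,
\[
u_l(\la_j+\eta)-\kappa\,u_l(\la_j-\eta)=-k_1(\la_l,\la_j)\,\chi(\la_j)/\chi(\la_l).
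\]
Neither this diagonal conjugation nor the transposition of $k_1$ changes $\fd$.
In both cases the determinant in the second basis thus has modulus
\[
\omega_s\,|\fd|\prod_{j=1}^N\Bigl|\frac{1-e_j}{r_j}\Bigr|,\qquad
\omega_0=|1-\kappa|,\quad \omega_1=|\wh V(\eta/2)|^{-2}.
\]

\emph{Comparison.} For a basis $P_a/Q_\mu$ of $\mc E$, the number
$|\det P_a(w_b)/v(w)|$ does not depend on the $N+s+1$ nodes $w_b$, by
Vandermonde's formula. It transforms as the modulus of a determinant under a
change of basis. For the first basis, take the $\mu_\ell$ and one more point as
nodes. The matrix is triangular and the number equals $|v(\mu)|$. For the
second basis, take the $\la_j$ and either one more point ($s=0$) or the points
$\pm\eta/2$ ($s=1$). The number equals $|v(\la)|/\sin^s\zeta$. Since
$\prod_j|r_j|=\prod_j|Q_\mu(\la_j)|/v(\la)^2$, we conclude that
\[
\Bigl|\frac{\mc M}{v(\mu)v(\la)}\Bigr|
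=\frac{\omega_s\sin^s\zeta}{|T_01|}\,|\fd|\,
\prod_{j=1}^N\Bigl|\frac{2\sin\pi\wh F(\la_j)}{Q_\mu(\la_j)}\Bigr| .
\]
Substitution into \eqref{slavnov} gives
\[
\frac{|\langle\psi_\kappa|\mathsf B(-\eta/2)^s|\psi_g\rangle|}{|a(-\eta/2)|^s}
=(2\pi\sin\zeta)^{s/2}\,|\wh c_s\,\fd|\prod_{\ell\in L}|d(\mu_\ell)|
\prod_{j=1}^N\Bigl|\frac{2a(\la_j)Q_\mu(\la_j+\eta)\sin\pi\wh F(\la_j)}
{Q_\mu(\la_j)}\Bigr| .
\]
Square this and divide by the norms \eqref{gaudin}. Since $|a|=|d|$ on
$\mathbb R$ and $\prod_j|Q_\mu(\la_j+\eta)|=\prod_\ell|Q_\la(\mu_\ell+\eta)|$,
the result is Proposition~\ref{finite}. \qed

\end{document}
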